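\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{P\'olya's inequality on the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of Dirichlet eigenvalues of an arbitrary finite subset
of $\Z^n$ below a given energy differs from its Weyl term by at most a constant
times the size of the boundary. This is the lattice form of P\'olya's inequality.
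For planar sets whose rows are intervals, it holds uniformly down to the bottom
of the spectrum. For the box discretization of the Laplacian, we prove it with no
error term, on every simple lattice polygon and at every energy.
\end{abstract}

\maketitle

\section{Introduction}

G. P\'olya conjectured that the counting function of the Dirichlet Laplacian on a
Euclidean domain never exceeds the leading term of Weyl's law, and proved this for
tiles \cite{polya}. It is now known for balls, by N.~Filonov, M.~Levitin,
I.~Polterovich and D.~Sher \cite{flps}, and for simply connected planar domains,
by Q.~Tang and Z.~Wang \cite{tw} (see also M.~Baur \cite{baur}). The question of a
counterpart for finite subsets of $\Z^n$ goes back to F.~Chung and K.~Oden
\cite{co}. The lattice inequalities of J.~Freericks, E.~Lieb and D.~Ueltschi
\cite{flu} and of F.~Bauer and G.~Lippner \cite{bl} concern {\sl sums} of
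eigenvalues. Here we deal with the counting function itself.

Let $H\psi(x)=\sum_{y\sim x}(\psi(x)-\psi(y))$ be the Laplacian of $\Z^n$, $n\geq2$.
For a finite set $\Omega$, let $N_\Omega(E)$ be the number of eigenvalues smaller
than $E$ of the compression of $H$ to $\ell^2(\Omega)$, and let $|\partial\Omega|$
be the number of edges with exactly one end in $\Omega$. The Weyl term is
$\varrho(E)|\Omega|$, where
\[ \varrho(E)=(2\pi)^{-n}\,\Big|\Big\{\xi\in[-\pi,\pi]^n\ :\
\sum_j4\sin^2\frac{\xi_j}{2}<E\Big\}\Big| \]
is the integrated density of states. Two adjacent points of $\Z^2$ have
$N_\Omega(E)=1>\varrho(E)|\Omega|$ for $3<E<4$, so the volume must include a
boundary layer. P\'olya's inequality then takes the form
\begin{equation}\label{polya}
N_\Omega(E)\ \leq\ \varrho(E)\,\big(|\Omega|+C\,|\partial\Omega|\big).
\end{equation}
Our first result establishes it at each energy, with no assumption on the set.

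\begin{theo}\label{all}
For every $E\in\,]0,4n[$ there is a constant $C(n,E)$ such that every finite set
$\Omega\subset\Z^n$ satisfies
\[ \big|\,N_\Omega(E)-\varrho(E)\,|\Omega|\,\big|\ \leq\ C(n,E)\,|\partial\Omega| .\]
The constant is locally bounded in $E$ on $]0,2n[\,\cup\,]2n,4n[$.
\end{theo}

Unions of isolated points show that the order of the remainder is optimal.
Decomposing into cubes, as in R.~Courant's method \cite{courant}, loses a
logarithmic factor.

A constant in \eqref{polya} that stays bounded as $E\to0$ for all sets would imply
P\'olya's conjecture in full, by letting the mesh tend to zero. We do not prove
this. We obtain such a constant for a class of planar sets which contains the
sets of lattice points of all convex domains.

\begin{theo}\label{rows}
For every $E_1<4$ there is a constant $C$ such that \eqref{polya} holds for all
$E\in\,]0,E_1]$ and all finite sets $\Omega\subset\Z^2$ whose rows are intervals.
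\end{theo}

For another classical discretization, the {\sl box scheme}, the result is exact.
If $\psi$ takes the values $\psi_{00},\psi_{10},\psi_{01},\psi_{11}$ at the corners
of a unit square, let $A\psi$ be their mean and put
\[ \partial_1\psi=\tfrac12(\psi_{10}+\psi_{11}-\psi_{00}-\psi_{01}),\qquad
\partial_2\psi=\tfrac12(\psi_{01}+\psi_{11}-\psi_{00}-\psi_{10}). \]
Let $P$ be the polygon bounded by a simple closed path of edges of $\Z^2$, and let
$|P|$ be its area. We denote by $\lambda_1\leq\lambda_2\leq\cdots$ the eigenvalues
of $\sum(|\partial_1\psi|^2+|\partial_2\psi|^2)$ relative to $\sum|A\psi|^2$. The
sums run over unit squares, and $\psi$ is supported in the interior of $P$.

\begin{theo}\label{box}
For every such polygon and every $j$,
\[ j\ \leq\ |P|\,\varrho_\square(\lambda_j),\qquad\text{where}\qquad
\varrho_\square(\lambda)=\frac2\pi\arcsin\frac{\lambda}{8+\lambda} \]
is the integrated density of states of the box scheme.
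\end{theo}

As $\varrho_\square(\lambda)\sim\lambda/4\pi$ at $0$, sampling smooth test functions
on a fine mesh recovers the non-strict form of the theorem of Tang and Wang.
Theorem~\ref{box} also gives an explicit bound for $H$. Put $x=\sin^2(\xi_1/2)$
and $y=\sin^2(\xi_2/2)$. The symbol of
$|\partial_1\psi|^2+|\partial_2\psi|^2-\lambda|A\psi|^2$ is
$(4+\lambda)(x+y)-\lambda-(8+\lambda)xy$. It is at most a positive multiple of the
symbol of $H-E$, for $E=4\lambda/(4+\lambda)$. Hence the eigenvalues $E_j$ of $H$ on
the interior lattice points of $P$ satisfy
\[ E_j\ \geq\ \frac{8\sin\varphi_j}{1+\sin\varphi_j},\qquad
\varphi_j=\frac{\pi j}{2|P|}. \]

The three proofs follow one pattern. We compare the quadratic form of the problem
with a model form, whose negative directions are counted by the phase of a
triangular determinant. The use of triangular dissipative operators comes from
the theory of Volterra operators of V.~Matsaev, I.~Gohberg and M.~Kre\u{\i}n
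\cite{gk}. The connection used for Theorem~\ref{box} is a lattice version of the
one, built from the unilateral shift, that Tang and Wang introduced in \cite{tw}.

\section{Background material}

Inner products are antilinear in the first variable, and $\|\cdot\|_2$ is the
Hilbert--Schmidt norm. The {\sl index} of a Hermitian form is the largest dimension
of a subspace on which it is negative definite. It is subadditive, and it does not
increase under pull-back by a linear map. A function on a torus is identified
with the corresponding Fourier multiplier, and integrals over tori are normalized.

If $G$ is an invertible matrix with $\Im G=\frac1{2i}(G-G^*)\geq0$, we let $\Arg G$
be the sum of the arguments of its eigenvalues, each taken in $[0,\pi]$.

\begin{lemm}\label{phase}
Let $F_1,\dots,F_r$ be linear maps from finite-dimensional Hermitian spaces
$X_1,\dots,X_r$ to a Hilbert space. Let $C_j$ be Hermitian on $X_j$, with
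$C_j+iF_j^*F_j$ invertible. For either sign, the form
\[ q(\sigma)=\sum_j\ip{\sigma_j}{C_j\sigma_j}
\pm2\sum_{l<j}\Im\ip{F_l\sigma_l}{F_j\sigma_j} \]
has index at most $\frac1\pi\sum_j\Arg(C_j+iF_j^*F_j)$ on the subspace
$\{\sum_jF_j\sigma_j=0\}$.
\end{lemm}

\begin{proof}
Define $G$ by $\ip{\sigma}{G\sigma}=q(\sigma)+i\|\sum F_j\sigma_j\|^2$. A pair $l<j$
contributes $2i\bar g$ or $2ig$, according to the sign, where
$g=\ip{F_l\sigma_l}{F_j\sigma_j}$. So $G$ is block triangular, and
$\Arg G=\sum\Arg(C_j+iF_j^*F_j)$.

Let $V$ be a subspace of $\{\sum F_j\sigma_j=0\}$ on which $q$ is negative definite.
Given a matrix $L$ with $\Im L>0$, let $L'$ be its compression to $V$ and $L''$ the
Schur complement. Both have positive imaginary part, since the inverse of $L''$ is
a compression of $L^{-1}$. The function $\Arg L-\Arg L'-\Arg L''$ is continuous on
the convex set $\{\Im L>0\}$, takes values in $2\pi\Z$, and vanishes at $L=i$.
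Therefore $\Arg L\geq\Arg L'$. Take $L=G+i\varepsilon$. The compression of $G$ to
$V$ is Hermitian and negative definite, so $\Arg L'\to\pi\dim V$ as
$\varepsilon\to0$.
\end{proof}

For a bounded operator $B\geq0$ we write
\[ B^{-1}[D]=\sup_p\,\big(2\Re\ip pD-\ip p{Bp}\big). \]
This is finite exactly when $D$ is in the range of $B^{1/2}$, and it then equals
$\|B^{-1/2}D\|^2$.

\begin{lemm}\label{chain}
Let $u$ be a unitary operator, and let $B_t,W_t\geq0$ $(t\in\Z)$ be of trace class,
all but finitely many being zero. For a finitely supported sequence of vectors
$(v_t)$, put $D_t=v_{t+1}-uv_t$ and $M_t=v_{t+1}+uv_t$. On any finite-dimensional
space of sequences where it is finite, the form
\[ \sum_t\Big(B_t^{-1}[D_t]-\ip{M_t}{B_tM_t}-\ip{v_t}{W_tv_t}\Big) \]
has index at most $\frac2\pi\sum_t\big(\tr\arctan B_t+\frac14\tr W_t\big)$.
\end{lemm}

\begin{proof}
Replacing $v_t$ by $u^{-t}v_t$ and conjugating the operators, we may assume $u=1$.
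We may also assume $W_t=0$: repeat each $v_t$, and give the new step the operator
$B=W_t/4$. Finally, we may assume that $v_t=0$ unless $0<t<T$.

Set $p_0=0$ and $p_{t+1}=p_t-iB_tM_t$. Consider the closed polygon with vertices
\[ p_0+v_0,\ \dots,\ p_T+v_T=p_T-v_T,\ \dots,\ p_0-v_0 . \]
Its sides are the vectors $B_t^{1/2}\sigma_t^\pm$, where
$\sigma_t^\pm=B_t^{-1/2}D_t\mp iB_t^{1/2}M_t$. Call them $b_1,\dots,b_{2T}$, in
order. Summation by parts gives
\begin{align*}
\sum_{l<j}\Im\ip{b_l}{b_j}
&=2\sum_t\Im\big(\ip{p_t}{v_{t+1}}+\ip{v_t}{p_{t+1}}\big)\\
&=2\sum_t\Im\ip{M_t}{p_{t+1}-p_t}=-2\sum_t\ip{M_t}{B_tM_t}.
\end{align*}
Thus $\sum_{t,\pm}\|\sigma_t^\pm\|^2+2\sum_{l<j}\Im\ip{b_l}{b_j}$ is twice our form.
Apply Lemma~\ref{phase} with $C_j=1$, taking for $F_j$ the restriction of
$B_t^{1/2}$ to the finite-dimensional space in which $\sigma^\pm_t$ varies. Each
$t$ occurs twice, and $\Arg(1+iF_j^*F_j)\leq\tr\arctan B_t$ by the min-max principle.
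\end{proof}

The traces will be evaluated by the following lemma, whose main point is an
inequality of A.~Laptev and Yu.~Safarov \cite{ls}.

\begin{lemm}\label{szego}
Let $\chi$ be the indicator function of a finite subset $S$ of a lattice, let $g$ be
a bounded multiplier, and put $\tau=|g|^2$. If $B'\geq0$ is of trace class, then
\[ \tr\arctan(g^*\chi g+B')\ \leq\ |S|\int\arctan\tau
+\|(1-\chi)\tau\chi\|_2^2+\tr B' . \]
\end{lemm}

\begin{proof}
Adding $B'$ raises the eigenvalues by a total of $\tr B'$, and $\arctan$ is
$1$-Lipschitz. The non-zero eigenvalues of $g^*\chi g$ are those of $\chi\tau\chi$.
For a unit eigenvector $e\in\ell^2(S)$ of the latter, with eigenvalue $s$, the
spectral measure of $\tau$ at $e$ has mean $s$ and variance $\|(1-\chi)\tau e\|^2$.
By Taylor's formula, $\arctan s\leq\ip e{(\arctan\tau)e}+\|(1-\chi)\tau e\|^2$. We
sum this over an eigenbasis.
\end{proof}

\section{The proof: arbitrary sets}

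We first prove the upper bound of Theorem~\ref{all} for $0<E<2n$. Constants $c,C>0$
depend only on $n$ and $E$, locally uniformly in $E$.

\medskip

{\flushleft\sl Slicing}. We use the coordinates $(x_1,\dots,x_{n-1})$ and
$t=x_1+\dots+x_n$. A function $\psi$ on $\Omega$ becomes a sequence of functions
$\psi_t$, supported in slices $\Omega_t\subset\Z^{n-1}$. With $\mu=2n-E$ and
$f(\xi)=1+e^{i\xi_1}+\dots+e^{i\xi_{n-1}}$, the number $N_\Omega(E)$ is the index of
\[ Q(\psi)=\sum_t\big(\mu\|\psi_t\|^2-2\Re\ip{\psi_{t+1}}{f\psi_t}\big). \]
Put $u=f/|f|$, $\alpha=(\mu+2|f|)/4$ and $\beta=(\mu-2|f|)/4$. Then
\begin{equation}\label{slice}
Q(\psi)=\sum_t\big(\ip{d_t}{\alpha d_t}+\ip{m_t}{\beta m_t}\big),\quad
d_t=\psi_{t+1}-u\psi_t,\quad m_t=\psi_{t+1}+u\psi_t .
\end{equation}
Let $\Pi$ be the projection onto the frequencies $\{\beta<0\}$, and let
\begin{equation}\label{symbols}
K=\beta_-^{1/2},\qquad \gamma=(\alpha\beta_-)^{1/4},\qquad
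\tau=(\beta_-/\alpha)^{1/2},
\end{equation}
where $\beta_-=\max(-\beta,0)$. Note that $\tau^{1/2}\alpha^{1/2}=\gamma$ and
$\tau^{1/2}\gamma=K$. After a shift of the variable $\theta$ dual to $t$, the symbol
of \eqref{slice} is $4\alpha\sin^2\frac\theta2+4\beta\cos^2\frac\theta2$. It is
negative exactly when $|\tan\frac\theta2|<\tau$, so that
\begin{equation}\label{ids}
\varrho(E)=\frac2\pi\int\arctan\tau .
\end{equation}

Let $\chi_t$ be the indicator function of $S_t=\Omega_t\cup\Omega_{t+1}$, and let
$b_t$ be the number of boundary edges between the levels $t$ and $t+1$. The set
$\Omega_{t+1}$ differs by at most $b_t$ points from $\Omega_t$, and also from each
translate of $\Omega_t$ by a basis vector. Hence, for $h\in\Z^{n-1}$,
\begin{equation}\label{per}
|S_t\,\triangle\,(S_t+h)|\leq C|h|\,b_t,\qquad\sum_tb_t=|\partial\Omega|,\qquad
\sum_t|S_t|\leq|\Omega|+|\partial\Omega| .
\end{equation}

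\medskip

{\flushleft\sl Commutator estimates}. We claim that
\begin{equation}\label{hs}
\|[\chi_t,h]\,g\|_2^2\leq Cb_t
\end{equation}
when $h\in\{K,Ku\}$ and $g=|\beta|^{-1/4}$, and also when $h\in\{\tau^{1/2},\tau\}$
and $g=1$.

First, $\int|\beta|^{-3/4}\leq C$. Indeed, $|\beta|$ is comparable to
$|\mu^2-4|f|^2|$. If $n=2$, then $\mu^2/4$ is a regular value of $|f|^2$. Suppose
$n\geq3$. At a critical point of $|f|^2$ with $f\neq0$, the $n$ terms of $f$ are
signs $\varepsilon_j=\pm1$. The Hessian there is a non-zero multiple of the
restriction of $\sum\varepsilon_j\eta_j^2$ to the hyperplane
$\sum\varepsilon_j\eta_j=0$ of $\R^n$. It is non-degenerate because
$\sum\varepsilon_j\neq0$. The bound follows from the Morse lemma, since there are at
least two variables.

Next, for real $x,y$ and $s\in\{\frac14,\frac12\}$,
\[ |x_-^s-y_-^s|\leq\min\big(|x-y|^s,\,|x-y|\,|y|^{s-1}\big)
\leq|x-y|^{5/8}\,|y|^{s-5/8}. \]
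The function $\beta$ is Lipschitz, and each $h$ is $\beta_-^s$ times a Lipschitz
function. So in all four cases
\[ I(\eta):=\int|h(\xi+\eta)-h(\xi)|^2g(\xi)^2\,d\xi
\ \leq\ C|\eta|^{5/4}\int|\beta|^{-3/4}\ \leq\ C|\eta|^{5/4}. \]
The left-hand side of \eqref{hs} equals $\int|\hat\chi_t|^2I$. On
$[-\pi,\pi]^{n-1}$ we have
\[ |\eta|^{5/4}\leq C\sum_j\sum_{l\geq0}2^{-5l/4}\,|e^{i2^l\eta_j}-1|^2 , \]
and $\int|\hat\chi_t|^2|e^{i2^l\eta_j}-1|^2\leq C2^lb_t$ by Plancherel's formula and
\eqref{per}. The sum over $l$ converges, which proves \eqref{hs}.

\medskip

{\flushleft\sl One step}. We fix $t$ and write $\chi,d,m$ for $\chi_t,d_t,m_t$. Choose
a smooth function $0\leq\vartheta\leq1$, equal to $1$ on $\{|f|\geq\mu/2\}$ and
supported in $\{|f|>\mu/4\}$. Put $a=\vartheta\alpha^{1/2}$ and $y=ad$. Then
\[ (1-\chi)y=(1-\chi)a\chi\,\psi_{t+1}-(1-\chi)au\chi\,\psi_t . \]
Let $V(x)$ be the sum of the absolute values of the entries in row $x$ and in
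column $x$ of these two matrices. The symbols $a$ and $au$ are smooth, so $V\leq C$,
and $\sum_xV(x)\leq Cb_t$ by \eqref{per}. For every $w\in\ell^2$,
\[ \|y\|^2\geq2\Re\ip w{\chi y}-\|\chi w\|^2
\geq2\Re\ip wy-\ip w{(\chi+V)w}-\mathcal V, \]
where $\mathcal V=\ip{\psi_t}{V\psi_t}+\ip{\psi_{t+1}}{V\psi_{t+1}}$.

Take $w=\tau^{1/2}p+w'$ with $\Pi w'=0$. Then
$\ip w{(\chi+V)w}\leq\ip p{B_tp}+C\|w'\|^2$, with
\[ B_t=\tau^{1/2}\big(\chi+\chi\Pi^\perp\chi+2V\big)\tau^{1/2}. \]
We optimize over $p$ and $w'$, and add the term $\ip d{(1-\vartheta^2)\alpha d}$.
This gives
\begin{equation}\label{kin}
\ip d{\alpha d}\ \geq\ B_t^{-1}[\gamma d]+c\,\|\Pi^\perp d\|^2-\mathcal V .
\end{equation}
For the other term of \eqref{slice}, we have
$\ip m{\beta m}=\ip{\Pi^\perp m}{\beta\Pi^\perp m}-\|Km\|^2$ and
$\|\chi Km\|^2\leq\ip{\gamma m}{B_t\gamma m}$. Since $\psi_t$ and $\psi_{t+1}$ are
supported in $S_t$,
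\begin{equation}\label{pot}
\|Km\|^2\leq\ip{\gamma m}{B_t\gamma m}
+2\|[\chi,K]\psi_{t+1}\|^2+2\|[\chi,Ku]\psi_t\|^2 .
\end{equation}

\medskip

{\flushleft\sl Counting}. Collect the error terms of \eqref{kin} and \eqref{pot} that
involve $\psi_t$ into one form $\ip{\psi_t}{Y_t\psi_t}$, with $Y_t\geq0$. By
\eqref{hs} and the bound on $\sum V$,
\begin{equation}\label{Y}
\sum_t\big\|Y_t^{1/2}|\beta|^{-1/4}\big\|_2^2\leq C|\partial\Omega| .
\end{equation}
As $Y_t\leq2\Pi Y_t\Pi+2\Pi^\perp Y_t\Pi^\perp$, we obtain $Q\geq Q_1+Q_2$, where
\begin{align*}
Q_1&=\sum_t\Big(B_t^{-1}[\gamma d_t]-\ip{\gamma m_t}{B_t\gamma m_t}
-2\|Y_t^{1/2}\Pi\psi_t\|^2\Big),\\
Q_2&=\sum_t\Big(c\|\Pi^\perp d_t\|^2+\ip{\Pi^\perp m_t}{\beta\Pi^\perp m_t}
-2\|Y_t^{1/2}\Pi^\perp\psi_t\|^2\Big).
\end{align*}

We apply Lemma~\ref{chain} to $Q_1$, on the range of $\Pi$, with $v_t=\gamma\psi_t$
and $W_t=2\gamma^{-1}\Pi Y_t\Pi\gamma^{-1}$. By \eqref{Y},
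$\sum\tr W_t\leq C|\partial\Omega|$. Since
$\Pi^\perp\chi_t\tau^{1/2}=\Pi^\perp[\chi_t,\tau^{1/2}]$, Lemma~\ref{szego},
\eqref{ids} and \eqref{hs} give
\[ \frac2\pi\tr\arctan B_t\leq\varrho(E)|S_t|+Cb_t . \]
So $Q_1$ has index at most $\varrho(E)|\Omega|+C|\partial\Omega|$.

The first two terms of $Q_2$ define a translation invariant form in $\Pi^\perp\psi$.
Its symbol $T(\xi,\theta)$ is at least $c(\theta^2+\beta)$ for $|\theta|\leq\pi$ and
$\beta>0$, so that $\int T^{-1}d\theta\leq C\beta^{-1/2}$. By the Birman--Schwinger
bound, the index of $Q_2$ is at most
\[ 2\sum_t\Big\|Y_t^{1/2}\,\Pi^\perp\Big(\int T^{-1}d\theta\Big)^{1/2}\Big\|_2^2
\ \leq\ C|\partial\Omega| . \]
This proves the upper bound for $E<2n$. It also holds for $E=2n$, because the
spectrum on any finite set is symmetric about $2n$ and $\varrho(2n)=\frac12$.

\medskip

{\flushleft\sl The lower bound}. Let $E\leq2n$. Take a cube of side $L$ containing
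$\Omega$ and its neighbours, and stack $M^n$ copies of it into a cube $\Lambda$. Let
$\Omega'$ be the complement in $\Lambda$ of the copies of $\Omega$. Removing the
coupling along one edge changes a counting function by at most $1$. Hence
\[ N_\Lambda(E)\leq M^nN_\Omega(E)+N_{\Omega'}(E)+M^n|\partial\Omega| . \]
The explicit spectrum of the cube gives $N_\Lambda(E)=\varrho(E)(ML)^n+o(M^n)$, and
we have $|\partial\Omega'|=M^n|\partial\Omega|+o(M^n)$. We apply the upper bound to
$\Omega'$, divide by $M^n$ and let $M\to\infty$. The result is
$N_\Omega(E)\geq\varrho(E)|\Omega|-C|\partial\Omega|$.

For $E<2n$ the constants are locally uniform and $\varrho$ is continuous, so both
bounds remain true if eigenvalues equal to $E$ are counted. The case $E>2n$ then
follows from the symmetry of the spectrum. \qed

\section{The proof: sets whose rows are intervals}

For Theorem~\ref{rows}, an exact identity replaces the commutator terms of
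\eqref{pot}. Constants now depend only on $E_1$. Both sides of \eqref{polya} are
additive over connected components, so we assume that $\Omega$ is connected.

This time we slice along rows. Write $E=4\sin^2(k/2)$ and $E_1=4\sin^2(k_1/2)$, with
$0<k\leq k_1<\pi$. Formula \eqref{slice} holds with
\[ u=1,\qquad\beta=\sin^2\frac\xi2-\sin^2\frac k2,\qquad\alpha=1+\beta\geq c . \]
We keep the notation \eqref{symbols}, and \eqref{ids} remains valid. Fix a smooth
unimodular function $\zeta$ on the circle, equal to $e^{i\xi/2}$ for
$|\xi|\leq k_1$.

Each non-empty set $S_t=\Omega_t\cup\Omega_{t+1}$ is an interval $[x_0,x_1]$. Let
$\chi$ be its indicator function and $\chi'$ that of $[x_0,x_1+1]$. We use the
convention that multiplication by $z=e^{i\xi}$ is the shift to the right. The
function
\[ r(z)=\tfrac12\sqrt{1-2z\cos k+z^2},\qquad r(0)=\tfrac12, \]
is holomorphic in the unit disc and continuous on its closure. On the circle,
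$r^2=-z\beta$. Hence $z\bar r=r=\zeta K$ where $\beta<0$, and $z\bar r=-r$ where
$\beta>0$.

The symbol $r$ contains only powers $z^j$ with $j\geq0$, and $z\bar r$ only powers
with $j\leq1$. As $m=m_t$ is supported in $[x_0,x_1]$, the function
$\Pi rm+\Pi^\perp rm$ vanishes to the left of $x_0$, and $\Pi rm-\Pi^\perp rm$
vanishes to the right of $x_1+1$. So $|\Pi rm|=|\Pi^\perp rm|$ outside
$[x_0,x_1+1]$. With $g=\zeta\tau^{1/2}$, it follows that
\[ \ip m{\beta m}=\|\Pi^\perp rm\|^2-\|\Pi rm\|^2\ \geq\ -\|\chi'g\,\gamma m\|^2 . \]

Next, $d=d_t$ is supported in $[x_0,x_1]$. For every $p$ we therefore have
\[ \ip d{\alpha d}\geq2\Re\ip p{\gamma d}
-\ip{\gamma p}{\chi\alpha^{-1}\chi\,\gamma p}. \]
Let $a=\zeta\alpha^{-1/2}$, so that $a\gamma=g$, and let $a_j$ be its Fourier
coefficients. They decay rapidly, uniformly in $k$. The matrix
$R=\chi\alpha^{-1}\chi-a^*\chi'a$ has entries
\[ R(x,y)=\sum_j\bar a_{j-x}\,a_{j-y}\,\big(\chi(x)\chi(y)-\chi'(j)\big), \]
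so $\sum_{x,y}|R(x,y)|\leq C$. Thus $R\leq V$, where $V(x)=\sum_y|R(x,y)|$ has sum
at most $C$. Setting $B_t=g^*\chi'g+\gamma V\gamma$, we have shown that
\[ Q(\psi)\geq\sum_t\big(B_t^{-1}[\gamma d_t]-\ip{\gamma m_t}{B_t\gamma m_t}\big). \]

Now $\tr\gamma V\gamma\leq C\int\gamma^2\leq Ck^2$. Moreover
$\|(1-\chi')\tau\chi'\|_2^2\leq\sum_j|j|\,|\tau_j|^2$, which is the square of the
$H^{1/2}$ seminorm of $\tau$. This is at most $Ck^2$: the function $\tau$ is a
uniformly bounded and Lipschitz multiple of $(k^2-\xi^2)_+^{1/2}$, whose seminorm is
$O(k)$ by scaling. Since $\varrho(E)\geq ck^2$, Lemmas~\ref{chain} and~\ref{szego}
give
\[ N_\Omega(E)\leq\varrho(E)\sum_{S_t\neq\emptyset}\big(|S_t|+C\big). \]
The sum has at most $|\partial\Omega|$ terms, and
$\sum|S_t|\leq|\Omega|+|\partial\Omega|$. \qed

\section{The proof: the box scheme}

Fix $\lambda>0$. To prove Theorem~\ref{box}, it suffices to show that
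\[ Q_\square(\psi)=\sum\big(|\partial_1\psi|^2+|\partial_2\psi|^2
-\lambda|A\psi|^2\big) \]
has index at most $|P|\,\varrho_\square(\lambda)$, and to let $\lambda$ decrease to
$\lambda_j$. The symbol of $Q_\square$ is negative exactly when $t_j=\tan(\xi_j/2)$
satisfy $t_1^2+t_2^2<\lambda/4$. In polar coordinates one finds that this set has
normalized measure
\[ \frac1{\pi^2}\iint_{t_1^2+t_2^2<\lambda/4}\frac{dt_1\,dt_2}{(1+t_1^2)(1+t_2^2)}
=\frac2\pi\int_0^{\lambda/4}\frac{ds}{(2+s)\sqrt{1+s}}=\varrho_\square(\lambda). \]
We write $\varrho\in\,]0,1[$ for this number.

\medskip

{\flushleft\sl A unitary connection}. Let $S$ be the unilateral shift on
$\cH=\ell^2(\mathbb N)$, and let $e$ be a unit vector in $\ker S^*$. Define
self-adjoint operators $T_1,T_2$ by $T_1+iT_2=\frac12\sqrt\lambda\,S$. Then
\begin{equation}\label{shift}
i[T_1,T_2]=\frac\lambda8\,\ip e{\cdot}\,e,\qquad(T_1-iT_2)e=0,\qquad\ip e{T_je}=0 .
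\end{equation}
Let $X_j=2\arctan T_j$ and $U_j=e^{iX_j}=(1-iT_j)^{-1}(1+iT_j)$. The commutator
$[U_1,U_2]$ has rank one, so $W=U_2^{-1}U_1^{-1}U_2U_1$ is the identity on a
hyperplane.

We use two formulas of Helton, Howe and Pincus \cite{hh}. For smooth functions $F$
and $G$, the commutator $[F(T_1),G(T_2)]$ is of trace class, with trace
$\frac1{2\pi i}\iint F'(t_1)G'(t_2)\,dt_1dt_2$, the integral being over the disc
$t_1^2+t_2^2<\lambda/4$. For bounded operators whose commutator is of trace class,
$\det(e^Xe^Ye^{-X}e^{-Y})=\exp\tr[X,Y]$. Together they give
\[ \det W=\exp\tr[X_1,X_2]=e^{-2\pi i\varrho}. \]
So $W$ multiplies one line by $e^{-2\pi i\varrho}$ and fixes its orthogonal
complement.

\medskip

{\flushleft\sl An affine extension}. Consider pairs $(g,s)$, where $g(z)=Uz+b$ is an
affine map of $\cH$ with $U$ unitary, and $s(z)=c+\Im\ip{Uz}b$ with $c$ real. They
form a group under the law
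\[ (g',s')(g,s)=(g'\circ g,\ s+s'\circ g). \]
If $g$ has a fixed point $y$, then $b=(1-U)y$. The number
$s(y)=c+\Im\ip{Uy}y$ does not depend on the choice of $y$. We call it the
{\sl action}; it is invariant under conjugation.

Let $\omega_1=i$ and $\omega_2=1$. Consider a positively oriented edge in the
direction $j$, and let $p$ be the mean of $\psi$ at its two ends. We attach to it
the pair defined by
\begin{equation}\label{edge}
g(z)-z=iT_j\big(g(z)+z\big)+2p\,\omega_je,\qquad
s(z)=\Im\ip{g(z)+z}{p\,\omega_je}.
\end{equation}
Here $U=U_j$ and $b=2p\,\omega_j(1-iT_j)^{-1}e$. The function $s$ has the required
form, because $g(z)+z=2(1-iT_j)^{-1}z+b$. The reversed edge carries the inverse
pair. Along any path, the holonomy has a unitary part independent of $\psi$ and a
translation part linear in $\psi$.

We now compute the action of the holonomy counterclockwise around one square. We
look for vectors
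$Z+\varepsilon_1Z_1+\varepsilon_2Z_2+\varepsilon_1\varepsilon_2Z_{12}$ at its
corners, $\varepsilon_j=\pm1$, which are mapped to each other along the four edges.
The conditions are
\begin{gather*}
Z_j=iT_jZ+(A\psi)\,\omega_je\qquad(j=1,2),\\
Z_{12}=iT_1Z_2+\tfrac12(\partial_2\psi)\,\omega_1e
=iT_2Z_1+\tfrac12(\partial_1\psi)\,\omega_2e .
\end{gather*}
By \eqref{shift}, the two expressions for $Z_{12}$ agree if
$Z=\frac4{i\lambda}(\partial_1\psi-i\partial_2\psi)\,e$. So the holonomy has a fixed
point. Adding the four terms $\pm s$ from \eqref{edge}, its action is
\begin{multline*}
2\Im\ip Z{(\partial_1\psi-i\partial_2\psi)e}
+4\Im\big(\ip{Z_1}{(A\psi)\omega_2e}-\ip{Z_2}{(A\psi)\omega_1e}\big)\\
=\frac8\lambda\,|\partial_1\psi-i\partial_2\psi|^2-8\,|A\psi|^2 .
\end{multline*}
By Plancherel's formula, $\sum\overline{\partial_1\psi}\,\partial_2\psi$ is real. The
actions of the squares of $P$ therefore add up to $\frac8\lambda Q_\square(\psi)$.

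\medskip

{\flushleft\sl Counting}. Since $P$ is a disc, its boundary loop is a product of
conjugates of the loops around its $r=|P|$ squares, each occurring once. The boundary
holonomy is thus a product $(g_r,s_r)\cdots(g_1,s_1)$ of conjugates of the holonomies
just computed. Denote their components by $(W_j,b_j,c_j)$.

Each $W_j$ is conjugate to $W$, and $b_j$ lies in the line that it rotates. The action
of the $j$-th factor is then $c_j+\frac12\cot(\pi\varrho)\|b_j\|^2$. We can write
\[ (W_j\cdots W_1)^{-1}b_j=\sigma_jf_j , \]
where the unit vectors $f_j$ do not depend on $\psi$ and the numbers $\sigma_j$ are
linear in $\psi$. As $\psi$ vanishes on the boundary, the boundary holonomy has $b=0$
and $c=0$. By the group law, this means that
\[ \sum_j\sigma_jf_j=0,\qquad
\sum_jc_j+\sum_{l<j}\Im\ip{\sigma_lf_l}{\sigma_jf_j}=0 . \]
Consequently
\[ \frac{16}\lambda\,Q_\square(\psi)=\cot(\pi\varrho)\sum_j|\sigma_j|^2
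-2\sum_{l<j}\Im\ip{\sigma_lf_l}{\sigma_jf_j}. \]
The argument of $\cot(\pi\varrho)+i$ is $\pi\varrho$. By Lemma~\ref{phase}, the index
of $Q_\square$ is at most $|P|\,\varrho$. \qed

\section{Final comments}

The proof of Theorem~\ref{box} depends on the fact that the zero set of the symbol is
a circle in the variables $\tan(\xi_j/2)$. This is not so for $H$, and the explicit
bound for $H$ in the introduction matches $\varrho(E)$ only to first order at $E=0$.
Two questions remain open.

\begin{quest}
Does Theorem~\ref{rows} hold for the set of interior points of every simple lattice
polygon? Can the right-hand side of \eqref{polya} then be replaced by
$\varrho(E)\,|P|$, for $E\leq4$?
\end{quest}

\begin{quest}
Can the constant in Theorem~\ref{all} be chosen independent of $E$?
\end{quest}

\end{document}
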